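\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probs}[thm]{Problems}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}
\allowdisplaybreaks

\title{Quasi-reflexivity as a large scale invariant of Banach spaces}
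\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space which coarse Lipschitz embeds into a quasi-reflexive, asymptotically uniformly smooth space, for example into James' space, is itself quasi-reflexive. This settles a problem recorded by Braga. Secondly, we show that a space of non-trivial type, or of Szlenk index at most $\omega$, is quasi-reflexive as soon as it embeds coarsely into some quasi-reflexive space. Both results follow from a concentration inequality of Borsuk--Ulam type. Among the spaces with the uniform alternating Banach--Saks property, this inequality yields a characterization of quasi-reflexivity by a pair of metrics, modeled on the characterization of reflexivity by Motakis and Schlumprecht.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}\label{S:1}

Our aim is to recognize quasi-reflexivity from the large distances of a Banach space. All spaces are real. The {\em order} of a Banach space $X$ is $\ord(X)=\dim (X^{**}/X)$, and $X$ is {\em quasi-reflexive} if its order is finite \cite{CY}. The basic example is James' space $J$ \cite{Ja1}, which has order one.

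For a map $f$ between subsets of Banach spaces and $t>0$ we put
\begin{align*}
\rho_f(t)&=\inf\{\|f(x)-f(x')\|:\|x-x'\|\ge t\},\\
\Omega_f(t)&=\sup\{\|f(x)-f(x')\|:\|x-x'\|\le t\}.
\end{align*}
A map $f:X\to Y$ is a {\em coarse embedding} if $\Omega_f$ is finite and $\lim_{t\to\infty}\rho_f(t)=\infty$. It is a {\em coarse Lipschitz embedding of distortion at most $D$} if, after multiplying $f$ by a positive scalar, there is a $b\ge0$ with
\begin{equation}\label{E:1.1}
\|x-x'\|-b\le\|f(x)-f(x')\|\le D\|x-x'\|+b\quad\text{for all }x,x'\in X.
\end{equation}
Every uniform homeomorphism between Banach spaces is a coarse Lipschitz embedding.

By Ribe's theorem \cite{Ri1}, a space which coarse Lipschitz embeds into $Y$ is crudely finitely representable in $Y$. Properties which are not local behave much worse. Ribe \cite{Ri2} found a separable reflexive space that is uniformly homeomorphic to a space containing $\ell_1$, and Sar\i\ \cite{Sa} recently constructed a coarse Lipschitz embedding of $c_0$ into a separable dual. Nevertheless, reflexivity can be recovered under an asymptotic hypothesis on one of the two spaces. In 2007 Kalton \cite{Ka} proved that a space with the alternating Banach--Saks property is reflexive if it embeds coarsely into a reflexive space. Baudier, Kalton and Lancien \cite{BKL} deduced from an inequality of Kalton and Randrianarivony \cite{KR} that a space is reflexive if it coarse Lipschitz embeds into a reflexive {\em asymptotically uniformly smooth} (AUS) space. They also showed that the class of reflexive spaces $X$ with $\max(\Sz(X),\Sz(X^*))\le\omega$, where $\Sz$ is the Szlenk index, is closed under coarse Lipschitz embeddings. Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} proved that the class of reflexive asymptotic-$c_0$ spaces is even closed under coarse embeddings. The book \cite{BL} gives a full account of the subject.

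Several of the tools behind these theorems have been extended to quasi-reflexive targets. Lancien and Raja \cite{LR} extended the inequality of \cite{KR}, and Perreau \cite{Pe} extended the theorem of \cite{BKL} on countably branching trees. These extensions do not decide whether the embedded space is quasi-reflexive. That question, for coarse Lipschitz embeddings into quasi-reflexive AUS spaces, is recorded by Braga as Problem 8.4 in \cite{Br}. The inequality of Lancien and Raja cannot answer it alone, since Fovelle \cite{Fo} showed that it also holds in spaces like $\ell_2(J)$. To our knowledge the question was open even for the target $J$. We answer it in the affirmative.

\begin{thmA}
Assume that the Banach space $X$ coarse Lipschitz embeds into a quasi-reflexive AUS space $Y$. Then $X$ is quasi-reflexive. Moreover $\ord(X)\le k\ord(Y)$, where $k$ depends only on the distortion and on the modulus of asymptotic uniform smoothness of $Y$.
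\end{thmA}

A space $Y$ has an equivalent AUS norm exactly when $\Sz(Y)\le\omega$ \cite{KOS,Ra}, so Theorem A applies to all quasi-reflexive targets with that property. In our second result the target is an arbitrary quasi-reflexive space, and the asymptotic hypothesis is placed on the domain.

\begin{defin}\label{D:1.1}
For $n\in\N$ let $\beta_n(X)$ be the supremum of the numbers
$$\inf_{i_1<i_2<\dots<i_{2l}}\Big\|\sum_{j=1}^{2l}(-1)^jx_{i_j}\Big\|,$$
taken over all $l\le n$ and all sequences $(x_i)\subset B_X$. We say that $X$ has the {\em uniform alternating Banach--Saks property} (UABS) if $\lim_{n\to\infty}\beta_n(X)/n=0$.
\end{defin}

Spaces of non-trivial type and spaces of Szlenk index at most $\omega$ have (UABS), see Section \ref{S:3}.

\begin{thmB}
Assume that $X$ has {\rm(UABS)} and let $\delta>0$. There is a $k\in\N$ with the following property. If $Y$ is quasi-reflexive and $\ord(X)>k\ord(Y)$, then every map $f:S_X\to Y$ satisfies
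\begin{equation}\label{E:1.2}
\inf_{x\in S_X}\|f(x)-f(-x)\|\le 7\,\Omega_f(\delta).
\end{equation}
In particular, if $X$ embeds coarsely, or $S_X$ embeds uniformly, into a quasi-reflexive space, then $X$ is quasi-reflexive.
\end{thmB}

The form of Theorem C below is modeled on the metric characterization of reflexivity due to Motakis and Schlumprecht \cite{MS}. They work with two metrics on one family of finite subsets of $\N$. In a non-reflexive space, weighted sums of a James sequence define a map on that family whose distances lie between the two metrics. In a reflexive space, bounds on Szlenk indices make certain averages of the increments of such a map small, and so it cannot exist. They point out that this second step fails in $J$.

We also use two metrics, and we need the estimate by the Szlenk index only at its first level, where it goes back to \cite{KR,BKL}. Our construction differs in two ways. The single James sequence is replaced by a family of them, indexed by the sphere of a finite dimensional space $E$. The positive weights are replaced by an oscillation whose amplitude changes slowly, so that reversing its sign has nearly the same effect as shifting it. A related device occurs in Gowers' proof of the oscillation stability of $c_0$ \cite{Go}. These features allow us to combine the Borsuk--Ulam theorem with a lemma from \cite{Ka} on limits in higher duals. The result is the following characterization. The sets $\cW(M,s,E)$ and their metrics $d_\infty$ and $d_1$ are defined in Section \ref{S:4}.

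\begin{thmC}
For a Banach space $X$ with {\rm(UABS)} the following are equivalent.
\begin{enumerate}
\item[a)] $X$ is not quasi-reflexive.
\item[b)] For every $\vp>0$ there are $M,s\in\N$ so that, for normed spaces $E$ of arbitrarily large finite dimension, there is a map $\Phi:\cW(M,s,E)\to X$ with
\begin{equation}\label{E:1.3}
d_\infty(\sigma,\tau)\le\|\Phi(\sigma)-\Phi(\tau)\|\le\vp\, d_1(\sigma,\tau)\quad\text{for all }\sigma,\tau\in\cW(M,s,E).
\end{equation}
\end{enumerate}
The implication from {\rm(b)} to {\rm(a)} holds in every Banach space.
\end{thmC}

It follows that the rigidity theorems of \cite{BKL} and \cite{BLMS} remain true when ``reflexive'' is replaced by ``quasi-reflexive''.

\begin{cor}\label{C:1.2}
Let $X$ and $Y$ be separable and infinite dimensional, and let $Y$ be quasi-reflexive.
\begin{enumerate}
\item[a)] If $X$ coarse Lipschitz embeds into $Y$ and $\max(\Sz(Y),\Sz(Y^*))\le\omega$, then $X$ is quasi-reflexive and $\max(\Sz(X),\Sz(X^*))\le\omega$.
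\item[b)] If $X$ embeds coarsely into $Y$ and $Y$ is asymptotic-$c_0$, then $X$ is quasi-reflexive and asymptotic-$c_0$.
\item[c)] If $X$ is uniformly homeomorphic to $Y$ and $\Sz(Y)\le\omega$, then $X$ is quasi-reflexive and $\Sz(X)\le\omega$.
\item[d)] If $X$ coarse Lipschitz embeds into $Y$ and $Y$ has non-trivial type, then $X$ is quasi-reflexive and has non-trivial type.
\end{enumerate}
\end{cor}

\begin{cor}\label{C:1.3}
The space $\ell_2(J)$ does not embed coarsely into any quasi-reflexive space. There is a $c>0$ so that every coarse Lipschitz embedding of $\ell_2^n(J)$ into a space of order $m\in\N$ has distortion at least $c(n/m)^{1/6}$.
\end{cor}

Sections \ref{S:2} and \ref{S:3} contain known material, with proofs, in the form in which we need it. The new arguments are in Sections \ref{S:4}, \ref{S:5} and \ref{S:6}, and the results stated above are deduced in Section \ref{S:7}. A reader who first wants to understand the statement of Theorem C needs only Section \ref{S:4}.

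\section{Iterated limits and higher duals}\label{S:2}

\subsection{Iterated limits}
We denote by $[N]^k$ the subsets of $N\subset\N$ with $k$ elements, and always list them increasingly, as in $A=\{a_1,\dots,a_k\}$. A set $C\in[\N]^{2k}$ is written as $C=\{p_1<q_1<\dots<p_k<q_k\}$, and we put
$$C^o=\{p_1,\dots,p_k\}\quad\text{and}\quad C^e=\{q_1,\dots,q_k\}.$$

Fix a free ultrafilter $\cU$ on $\N$. For a bounded $\varphi:[\N]^k\to\R$ let
$$\Lim_{A}\varphi(A)=\lim_{a_1,\cU}\ \lim_{a_2,\cU}\cdots\lim_{a_k,\cU}\varphi(\{a_1,\dots,a_k\}).$$
This is the limit along an ultrafilter on $[\N]^k$, which we denote by $\cU^k$. A limit in a variable that does not occur has no effect. Hence, for $1\le j_1<\dots<j_k\le l$,
\begin{equation}\label{E:2.1}
\Lim_{C\in[\N]^l}\varphi(\{c_{j_1},\dots,c_{j_k}\})=\Lim_{A\in[\N]^k}\varphi(A).
\end{equation}

\begin{lem}\label{L:2.1}
For $i=1,\dots,r$ let $\varphi_i:[\N]^{k_i}\to\R$ be bounded, with $\Lim\varphi_i<t_i$. Then there is an infinite $N\subset\N$ so that $\varphi_i<t_i$ on $[N]^{k_i}$ for all $i$.
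\end{lem}

\begin{proof}
Extend $\varphi_i$ to the sets with fewer than $k_i$ elements by the recursion $\varphi_i(A)=\lim_{n,\cU}\varphi_i(A\cup\{n\})$. Call a finite set $F$ good if $\varphi_i(A)<t_i$ for all $i$ and all $A\subset F$ with at most $k_i$ elements. The empty set is good. If $F$ is good, then so is $F\cup\{n\}$ for all $n$ in some member of $\cU$. We can therefore choose the elements of $N$ one after the other.
\end{proof}

\subsection{Limits in higher duals}
Let $Y^{(j)}$ be the $j$-th dual of $Y$. We regard $Y^{(j)}$ as a subspace of $Y^{(j+2)}$ by means of the canonical embedding. Since $Y^{***}=Y^*\oplus Y^\perp$ and $Y^\perp=(Y^{**}/Y)^*$, a quasi-reflexive space has the same order as its dual. Adding up codimensions we obtain
\begin{equation}\label{E:2.2}
\dim\big(Y^{(2k)}/Y\big)=k\ord(Y).
\end{equation}

Following Kalton \cite{Ka}, we define for a bounded map $F:[\N]^k\to Y$
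$$\partial F:[\N]^{k-1}\to Y^{**},\qquad \partial F(A)=w^*\text{-}\lim_{n,\cU}F(A\cup\{n\}).$$
Each repetition of this operation passes to the next bidual, and after $k$ steps we arrive at a vector $\partial^kF\in Y^{(2k)}$. It depends linearly on $F$, and $\|\partial^kF\|\le\sup_A\|F(A)\|$. A functional $y^*\in Y^*$, viewed in $Y^{(2k+1)}$, is an extension of $y^*$ with the same norm. By induction on $k$ it satisfies
\begin{equation}\label{E:2.3}
\langle y^*,\partial^kF\rangle=\Lim_Ay^*(F(A)).
\end{equation}

\begin{lem}[Kalton \cite{Ka}]\label{L:2.2}
For every Banach space $Y$ and every bounded $F:[\N]^k\to Y$,
$$\Lim_{A}\|F(A)\|\le\|\partial^kF\|+\Lim_{C\in[\N]^{2k}}\|F(C^o)-F(C^e)\|.$$
\end{lem}

\begin{proof}
Choose $G:[\N]^k\to B_{Y^*}$ with $\langle G(A),F(A)\rangle=\|F(A)\|$. By the definition of $\partial$,
$$\lim_{p_k,\cU}\ \lim_{q_k,\cU}\langle G(C^o),F(C^e)\rangle=\big\langle\partial G(\{p_1,\dots,p_{k-1}\}),\partial F(\{q_1,\dots,q_{k-1}\})\big\rangle,$$
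where the right side is the duality between $Y^{***}$ and $Y^{**}$. After $k$ such steps we get
$$\Lim_C\langle G(C^o),F(C^e)\rangle=\langle\partial^kG,\partial^kF\rangle\le\|\partial^kF\|.$$
It remains to take the limit in
$$\|F(C^o)\|\le\langle G(C^o),F(C^e)\rangle+\|F(C^o)-F(C^e)\|$$
and to use \eqref{E:2.1}.
\end{proof}

\section{Estimating alternating sums}\label{S:3}

\subsection{Spreading seminorms}
Let $(e_j)$ be the unit vector basis of $c_{00}$. A sequence $(x_n)\subset B_X$ defines a seminorm on $c_{00}$ by
\begin{equation}\label{E:3.1}
\Big|\sum_{j=1}^kt_je_j\Big|=\Lim_{A\in[\N]^k}\Big\|\sum_{j=1}^kt_jx_{a_j}\Big\|.
\end{equation}
By \eqref{E:2.1} it is well defined and {\em spreading}: its value does not change if the $e_j$ are replaced by $e_{i_j}$, with $i_1<i_2<\dots$. Put $\Delta_j=e_{2j-1}-e_{2j}$. Then
\begin{equation}\label{E:3.2}
\beta_n(X)=\sup\big\{|\Delta_1+\dots+\Delta_l|:\ l\le n,\ (x_i)\subset B_X\big\}.
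\end{equation}
Indeed, the infimum in Definition \ref{D:1.1} is at most $|\Delta_1+\dots+\Delta_l|$. By Lemma \ref{L:2.1}, applied to the negative of the norm, it comes arbitrarily close to that number for suitable subsequences of $(x_i)$.

\begin{lem}\label{L:3.1}
If $i_1<j_1<i_2<j_2<\dots<i_n<j_n$ and $t_1,\dots,t_n\in[-t,t]$, then
$$\Big|\sum_{r=1}^nt_r(e_{i_r}-e_{j_r})\Big|\le2t\beta_n(X).$$
\end{lem}

\begin{proof}
By convexity we may assume that $t_r=\pm t$ for all $r$. Split the sum according to the sign, and apply the spreading property and \eqref{E:3.2} to each part.
\end{proof}

\begin{prop}\label{P:3.2}
A space of type $p>1$ has {\rm(UABS)}.
\end{prop}

\begin{proof}
We use an observation of Brunel and Sucheston \cite{BS}: deleting one term of a sum $\sum_j\pm\Delta_j$ does not increase its seminorm. To see it, spread out the other terms so as to leave a gap of length $N+1$. Place the given term at each of the $N$ pairs of consecutive positions in the gap, and average. The average of these $N$ copies telescopes and has seminorm at most $2/N$. Now let $N\to\infty$.

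It follows that $|\sum_{j\le l}\Delta_j|\le2|\sum_{j\le l}\theta_j\Delta_j|$ for all signs $\theta_j$. Averaging over the signs gives $\beta_n(X)\le4Tn^{1/p}$, where $T$ is the type $p$ constant of $X$.
\end{proof}

\subsection{Spaces of Szlenk index at most $\omega$}
In this subsection $Z$ ranges over the closed finite codimensional subspaces of $Y$. The space $Y$ is {\em AUS} if for every $\vp>0$ there is an $R=R(\vp)$ so that
$$\inf_Z\sup_{z\in B_Z}\|y+z\|\le\|y\|+\vp\quad\text{whenever }\|y\|\ge R.$$
The function $R(\cdot)$ can be read off from the usual modulus. For an arbitrary space $Y$ we define
$$N_0(y)=\|y\|,\qquad N_{j+1}(y)=\inf_Z\sup_{z\in B_Z}N_j(y+z),\qquad \lambda_n(Y)=N_n(0).$$
The functions $N_j$ are $1$-Lipschitz and increase with $j$. If $Y$ is AUS, induction on $j$ shows that $N_j(y)\le\max(\|y\|,R(\vp)+1)+j\vp$, and thus
\begin{equation}\label{E:3.3}
\lambda_n(Y)\le R(\vp)+1+n\vp\quad\text{for all $n\in\N$ and $\vp>0$.}
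\end{equation}
So $\lambda_n(Y)/n\to0$. This is the first level of the description of the Szlenk index by repeated averages in \cite{MS}.

The space $Y$ is {\em asymptotic-$c_0$} if there is a $K$ so that for all $n$
$$\exists Z_1\ \forall z_1\in S_{Z_1}\ \dots\ \exists Z_n\ \forall z_n\in S_{Z_n}\ \forall (t_j)\in[-1,1]^n\qquad\Big\|\sum_{j=1}^nt_jz_j\Big\|\le K.$$
In that case $\lambda_n(Y)\le K$ for all $n$.

\begin{lem}\label{L:3.3}
Let $(y_i)_{i\in I}\subset Y$ be bounded, let $\cV$ be an ultrafilter on $I$, and let $\eta\ge0$. Assume that $\lim_\cV\|y_i\|\le1+\eta$ and that the weak$^*$ limit of $(y_i)$ in $Y^{**}$ has norm at most $\eta$. Then
$$\lim_\cV N_j(y+y_i)\le N_{j+1}(y)+3\eta\quad\text{for all $y\in Y$ and $j\ge0$.}$$
\end{lem}

\begin{proof}
Fix $Z$. Since $Z^\perp$ is finite dimensional, $\lim_\cV\dist(y_i,Z)\le\eta$. As
$$\dist(y_i,B_Z)\le2\dist(y_i,Z)+\max(\|y_i\|-1,0),$$
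we get $\lim_\cV N_j(y+y_i)\le\sup_{z\in B_Z}N_j(y+z)+3\eta$. Take the infimum over $Z$.
\end{proof}

For $(x_n)\subset B_Y$ the vectors $(x_p-x_q)/2$ converge weakly to $0$ along $\cU^2$. Applying Lemma \ref{L:3.3} with $\eta=0$ to the pairs $(p_l,q_l),\dots,(p_1,q_1)$ in turn, we obtain
\begin{equation}\label{E:3.4}
\beta_n(Y)\le2\lambda_n(Y).
\end{equation}
Thus AUS spaces have (UABS). Since (UABS) is an isomorphic invariant, so do all spaces of Szlenk index at most $\omega$.

The next statement is the concentration inequality of Lancien and Raja \cite{LR}, expressed in terms of $\lambda_k$. The proof follows theirs.

\begin{prop}\label{P:3.4}
Let $Y$ be quasi-reflexive, let $F:[\N]^k\to Y$ be bounded, and let $L>0$. Assume that $\|F(A)-F(B)\|\le L$ whenever $a_j=b_j$ for all but one $j$. Then
$$\Lim_{C\in[\N]^{2k}}\|F(C^o)-F(C^e)\|\le2L\lambda_k(Y).$$
\end{prop}

\begin{proof}
We may assume that $L=1/2$. Define $F_j:[\N]^j\to Y^{**}$ by $F_k=F$ and $F_{j-1}(A)=w^*\text{-}\lim_{n,\cU}F_j(A\cup\{n\})$. Here all limits are taken in $Y^{**}$. Put
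$$g_j(\{a_1,\dots,a_j\})=F_j(\{a_1,\dots,a_j\})-F_{j-1}(\{a_1,\dots,a_{j-1}\}).$$
By weak$^*$ lower semicontinuity of the norm, changing $a_j$ changes $F_j$ by at most $1/2$, and hence $\|g_j\|\le1/2$. The vector
$$z_j=z_j(C)=g_j(\{p_1,\dots,p_j\})-g_j(\{q_1,\dots,q_j\})\in B_{Y^{**}}$$
depends only on the first $2j$ elements of $C$. It is weak$^*$ null as $\{p_j,q_j\}$ runs along $\cU^2$, and $\sum_{j\le k}z_j=F(C^o)-F(C^e)$.

Let $P$ be a bounded projection from $Y^{**}$ onto $Y$. The map $(I-P)g_j$ is bounded and takes its values in a finite dimensional space, so it converges in norm along $\cU^j$. By \eqref{E:2.1},
\begin{equation}\label{E:3.5}
\Lim_C\|(I-P)z_j\|=0.
\end{equation}
Put $y_0=0$ and $y_j=Pz_1+\dots+Pz_j$. Fix the first $2j-2$ elements of $C$ and let $\eta=\lim_{p_j,\cU}\lim_{q_j,\cU}\|(I-P)z_j\|$. The vectors $Pz_j=z_j-(I-P)z_j$ satisfy the assumptions of Lemma \ref{L:3.3}, so that
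$$\lim_{p_j,\cU}\ \lim_{q_j,\cU}N_{k-j}(y_j)\le N_{k-j+1}(y_{j-1})+3\eta.$$
Taking the remaining limits and using \eqref{E:3.5}, we find that
$$\Lim_CN_{k-j}(y_j)\le\Lim_CN_{k-j+1}(y_{j-1})\quad\text{for }j=1,\dots,k.$$
Hence $\Lim_C\|y_k\|\le N_k(0)$. This is the claim, because $y_k=F(C^o)-F(C^e)$.
\end{proof}

\begin{cor}\label{C:3.5}
Let $Y$ be quasi-reflexive.
\begin{enumerate}
\item[a)] If $X$ coarse Lipschitz embeds into $Y$ with distortion at most $D$, then $\beta_n(X)\le4D\lambda_n(Y)$ for all $n$.
\item[b)] If $X$ embeds coarsely into $Y$ and $\sup_n\lambda_n(Y)<\infty$, then there is a $K$ so that for all $k$ and all arrays $(x^j_n:j\le k,\,n\in\N)\subset B_X$
$$\Lim_{C\in[\N]^{2k}}\Big\|\sum_{j=1}^k(x^j_{p_j}-x^j_{q_j})\Big\|\le K.$$
In particular, $\sup_n\beta_n(X)\le K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $f$ be the embedding, let $(x^j_n)\subset B_X$, and let $\gamma$ be the limit displayed in (b). For $R>0$ we apply Proposition \ref{P:3.4} to $F(A)=f(R\sum_jx^j_{a_j})$, and obtain
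$$\Lim_C\|F(C^o)-F(C^e)\|\le2\Omega_f(2R)\lambda_k(Y).$$
If $f$ satisfies \eqref{E:1.1}, this gives $R\gamma-b\le2(2DR+b)\lambda_k(Y)$. Letting $R\to\infty$ and using \eqref{E:3.2} proves (a). For (b) take $R=1$. Then $\rho_f(t)\le2\Omega_f(2)\sup_n\lambda_n(Y)$ for all $0<t<\gamma$. Since $\rho_f$ tends to infinity, this bounds $\gamma$.
\end{proof}

\section{Two metrics on $S_E\times[\N]^k$}\label{S:4}

Let $M,s\in\N$ and put $k=2s(2M-1)$. We first define the weights. Let
\begin{align*}
h_i&=(-1)^i\Big(1-\frac{|i-M|}{M}\Big)&&\text{for }i=0,1,\dots,2M,\\
u_i&=\frac1s\sum_{r=1}^s\big(e_{2s(i-1)+r}-e_{2s(i-1)+s+r}\big)&&\text{for }i=1,\dots,2M,
\end{align*}
and
$$w=\sum_{j=1}^kw_je_j=\sum_{i=1}^{2M-1}h_iu_i.$$
On the $i$-th block the partial sums of $w$ move from $0$ to $h_i$ in $s$ equal steps, and return to $0$ in $s$ further steps. Therefore
\begin{equation}\label{E:4.1}
0<|w_j|\le\frac1s,\qquad\sum_{j=1}^kw_j=0,\qquad\sum_{j=1}^k|w_j|=2M,\qquad\max_{l\le k}\Big|\sum_{j=1}^lw_j\Big|=1.
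\end{equation}
The property that matters most is that $w$ and its shift by one block almost cancel. Since $h_0=h_{2M}=0$, we have
\begin{equation}\label{E:4.2}
\sum_{j=1}^kw_j(e_j+e_{j+2s})=\sum_{i=1}^{2M}(h_i+h_{i-1})u_i,\quad\text{and}\quad|h_i+h_{i-1}|=\frac1M.
\end{equation}

For a finite dimensional normed space $E\ne\{0\}$ we put
$$\cW=\cW(M,s,E)=S_E\times[\N]^k,$$
and consider two distances on this set.

\begin{enumerate}
\item The {\em summing distance}. To $(v,A)\in\cW$ we associate the path in $E$ which jumps by $w_jv$ at time $a_j$, and we take the uniform distance between paths:
$$d_\infty\big((v,A),(v',B)\big)=\max_{t\in\N}\Big\|\sum_{j:\,a_j\le t}w_jv-\sum_{j:\,b_j\le t}w_jv'\Big\|.$$
\item The {\em graph distance} $d_1$ is the shortest path distance of the undirected graph on $\cW$ with the following edges.
\begin{itemize}
\item[(E1)] $(v,C^o)$ and $(v,C^e)$ are adjacent, for $C\in[\N]^{2k}$.
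\item[(E2)] $(v,\{c_1,\dots,c_k\})$ and $(-v,\{c_{1+2s},\dots,c_{k+2s}\})$ are adjacent, for $C\in[\N]^{k+2s}$.
\item[(E3)] $(v,A)$ and $(v',A)$ are adjacent if $0<\|v-v'\|\le1/s$.
\end{itemize}
\end{enumerate}

As no $w_j$ vanishes, the path determines $(v,A)$, and $d_\infty$ is a metric. By \eqref{E:4.1},
\begin{equation}\label{E:4.3}
d_\infty\big((v,A),(-v,A)\big)=2\quad\text{for all }(v,A)\in\cW.
\end{equation}
If $\min B>\max A+2s$, then $(v,A)$ is joined to $(-v,B)$ by $2M-1$ edges of type (E2), and to $(v,B)$ by $2M$ such edges. Hence every set $\{v,-v\}\times[\N]^k$ has finite $d_1$-diameter. Since $S_E$ is connected when $\dim E\ge2$, the edges (E3) make the whole graph connected, and $d_1$ is a metric.

\begin{rem}
The metric $d_\infty$ plays the role of the weighted interlacing distance of \cite{MS}, and the edges (E1) are taken from Kalton's interlacing graphs \cite{Ka}. The edges (E2) let us exchange $v$ for $-v$ at the price of moving $A$. We will see that in a quasi-reflexive space this price can be avoided for at least one $v$.
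\end{rem}

\section{James sequences and embeddings of $\cW$ into $X$}\label{S:5}

We start with a vector valued form of James' criterion for non-reflexivity \cite{Ja2}. It is essential that its constant does not depend on the dimension. We use the principle of local reflexivity in the following form. For every finite dimensional $F\subset X^{**}$ and every finite $\Gamma\subset X^*$ there is an operator $T:F\to X$ of norm at most $3/2$, which is the identity on $F\cap X$ and satisfies $x^*(Tv)=v(x^*)$ for $v\in F$ and $x^*\in\Gamma$.

\begin{lem}\label{L:5.1}
Let $d\in\N$ with $d\le\ord(X)$. There are a $d$-dimensional normed space $E$ and operators $T_n:E\to X$, $n\in\N$, of norm at most one, so that for every finitely supported sequence $(v_n)\subset E$
\begin{equation}\label{E:5.1}
\Big\|\sum_nT_nv_n\Big\|\ge\frac1{12}\max_{t\ge0}\Big\|\sum_{n>t}v_n\Big\|.
\end{equation}
\end{lem}

\begin{proof}
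Let $Q:X^{**}\to X^{**}/X$ be the quotient map and let $G$ be a $d$-dimensional subspace of $X^{**}/X$. Lift the elements of a finite $\frac14$-net of $B_G$ to vectors of norm at most $\frac54$, and let $F$ be the span of these vectors. By successive approximation $B_G\subset Q(2B_F)$. Choose $T:F\to X$ by local reflexivity and put $E=(I-T)(F)\subset X^{**}$.

On $F$ the operators $I-T$ and $Q$ have the same kernel $F\cap X$, so $\dim E=d$. Let $v=(I-T)z$ with $z\in F$. Then $Qv=Qz$, and there is a $z'\in F$ with $Qz'=Qz$ and $\|z'\|\le2\|Qv\|$. Since $v=(I-T)z'$, we conclude that
\begin{equation}\label{E:5.2}
\|v\|\le5\dist(v,X)\quad\text{for all }v\in E.
\end{equation}

We now choose finite sets $\Gamma_t\subset B_{X^*}$ and operators $T_n:E\to X$ of norm at most $2$, in the order $\Gamma_0,T_1,\Gamma_1,T_2,\dots$, so that
\begin{itemize}
\item[(i)] the elements of $\Gamma_t$ vanish on $H_t=T_1(E)+\dots+T_t(E)$, where $H_0=\{0\}$,
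\item[(ii)] $\max_{x^*\in\Gamma_t}v(x^*)\ge\|v\|/6$ for all $v\in E$,
\item[(iii)] $x^*(T_nv)=v(x^*)$ if $v\in E$, $x^*\in\Gamma_t$ and $t<n$.
\end{itemize}
The operator $T_n$ is provided by local reflexivity. To find $\Gamma_t$, note that $H_t$ is finite dimensional. So the norm of $v\in E$ on $H_t^\perp\subset X^*$ equals $\dist(v,H_t)$, which is at least $\|v\|/5$ by \eqref{E:5.2}. The compactness of $S_E$ then yields a finite set satisfying (i) and (ii).

For $x^*\in\Gamma_t$, (i) and (iii) give $x^*(\sum_nT_nv_n)=(\sum_{n>t}v_n)(x^*)$. By (ii) the operators $T_n/2$ have the required properties.
\end{proof}

\begin{prop}\label{P:5.2}
Let $\vp>0$ and assume that $M,s\in\N$ satisfy
\begin{equation}\label{E:5.3}
\frac{24\,\beta_{2M}(X)}{M}<\vp,\qquad\frac{24\,\beta_{4Ms}(X)}{s}<\vp,\qquad\frac{24M}{s}<\vp.
\end{equation}
Then for every $d\in\N$ with $d\le\ord(X)$ there are a $d$-dimensional normed space $E$ and a map $\Phi:\cW(M,s,E)\to X$ which satisfies \eqref{E:1.3} and
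\begin{equation}\label{E:5.4}
\Phi(-v,A)=-\Phi(v,A),\qquad\|\Phi(v,A)\|\ge1\qquad\text{for all }(v,A)\in\cW.
\end{equation}
\end{prop}

\begin{rem}
If $X$ has (UABS), then \eqref{E:5.3} can be met for every $\vp>0$, by choosing first $M$ and then $s$ large. This choice depends only on $\vp$ and on an upper bound for the sequence $(\beta_n(X))$. In particular $k=2s(2M-1)$ is fixed before $d$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{P:5.2}]
Take $E$ and $(T_n)$ from Lemma \ref{L:5.1} and define
$$\Phi(v,A)=12\sum_{j=1}^kw_jT_{a_j}v.$$
A difference $\Phi(\sigma)-\Phi(\tau)$ has the form $12\sum_nT_nv_n$, where $v_n$ is the jump at time $n$ of the difference of the two associated paths. By \eqref{E:4.1} we have $\sum_nv_n=0$, and so \eqref{E:5.1} gives
$$\|\Phi(\sigma)-\Phi(\tau)\|\ge\max_t\Big\|\sum_{n\le t}v_n\Big\|=d_\infty(\sigma,\tau).$$
Since $\Phi$ is odd in $v$, \eqref{E:5.4} follows from \eqref{E:4.3}. Also by \eqref{E:4.1},
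\begin{equation}\label{E:5.5}
\|\Phi(v,A)-\Phi(v',A)\|\le24M\|v-v'\|,
\end{equation}
so the ends of an edge (E3) are mapped to points at distance less than $\vp$. All this remains true if $(T_n)$ is replaced by a subsequence. We will choose a subsequence for which the same bound holds on the edges (E1) and (E2).

Fix $v\in S_E$ and let $|\cdot|$ be the seminorm \eqref{E:3.1} of the sequence $x_n=T_nv$. Lemma \ref{L:3.1} and \eqref{E:4.1} yield
\begin{equation}\label{E:5.6}
\Lim_{C\in[\N]^{2k}}\|\Phi(v,C^o)-\Phi(v,C^e)\|=12\Big|\sum_{j=1}^kw_j\Delta_j\Big|\le\frac{24\,\beta_{4Ms}(X)}{s}.
\end{equation}
Secondly, \eqref{E:4.2}, the definition of $u_i$, and Lemma \ref{L:3.1} yield
\begin{align}\label{E:5.7}
\Lim_{C\in[\N]^{k+2s}}&\big\|\Phi(v,\{c_1,\dots,c_k\})-\Phi(-v,\{c_{1+2s},\dots,c_{k+2s}\})\big\|\\
&=12\Big|\sum_{i=1}^{2M}(h_i+h_{i-1})u_i\Big|\notag\\
&\le\frac{12}s\sum_{r=1}^s\Big|\sum_{i=1}^{2M}(h_i+h_{i-1})\big(e_{2s(i-1)+r}-e_{2s(i-1)+s+r}\big)\Big|
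\le\frac{24\,\beta_{2M}(X)}{M}.\notag
\end{align}

Choose $\vp'<\vp$ larger than the right sides of \eqref{E:5.6} and \eqref{E:5.7}, and a finite $\frac{\vp-\vp'}{48M}$-net of $S_E$. By Lemma \ref{L:2.1} there is an infinite $N\subset\N$ so that the norms on the left sides of \eqref{E:5.6} and \eqref{E:5.7} are less than $\vp'$ for all $v$ in the net and all $C\subset N$ of the appropriate size. By \eqref{E:5.5} they are then at most $\vp$ for all $v\in S_E$. After replacing $(T_n)_{n\in\N}$ by $(T_n)_{n\in N}$, adjacent points are mapped to points at distance at most $\vp$. This is the upper estimate in \eqref{E:1.3}.
\end{proof}

\section{Concentration at antipodal points in quasi-reflexive spaces}\label{S:6}

The following inequality is the main step. It needs no asymptotic assumption on $Y$.

\begin{thm}\label{T:6.1}
Let $Y$ be quasi-reflexive, let $M,s\in\N$ and $k=2s(2M-1)$, and let $E$ be a finite dimensional normed space with $\dim E>k\ord(Y)$. If $\Psi:(\cW(M,s,E),d_1)\to Y$ is $L$-Lipschitz, then there is a $v\in S_E$ with
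$$\Lim_A\|\Psi(v,A)-\Psi(-v,A)\|\le7L.$$
\end{thm}

\begin{proof}
For $v\in S_E$ put $F_v(A)=\Psi(v,A)-\Psi(-v,A)$. This map is bounded, because $\{v,-v\}\times[\N]^k$ has finite diameter. So we can define
$$\Theta:S_E\to Y^{(2k)},\qquad\Theta(v)=\partial^kF_v.$$
The map $\Theta$ is odd. Each of the three kinds of edges provides one estimate.

By (E1) we have $\|F_v(C^o)-F_v(C^e)\|\le2L$ for all $C\in[\N]^{2k}$. So Lemma \ref{L:2.2} gives
\begin{equation}\label{E:6.1}
\Lim_A\|F_v(A)\|\le\|\Theta(v)\|+2L.
\end{equation}
By \eqref{E:2.3}, \eqref{E:2.1} and (E2), every $y^*\in B_{Y^*}$ satisfies
\begin{align}\label{E:6.2}
\langle y^*,\Theta(v)\rangle&=\Lim_Ay^*(\Psi(v,A))-\Lim_Ay^*(\Psi(-v,A))\\
&=\Lim_{C\in[\N]^{k+2s}}y^*\big(\Psi(v,\{c_1,\dots,c_k\})-\Psi(-v,\{c_{1+2s},\dots,c_{k+2s}\})\big)\le L.\notag
\end{align}
Finally, (E3) gives
\begin{equation}\label{E:6.3}
\|\Theta(v)-\Theta(v')\|\le\sup_A\|F_v(A)-F_{v'}(A)\|\le2L\quad\text{if }\|v-v'\|\le1/s.
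\end{equation}

Inequality \eqref{E:6.2} does not yet bound $\|\Theta(v)\|$, since $Y^*$ need not norm $Y^{(2k)}$. It does norm $Y$, and we now find a $v$ for which $\Theta(v)$ is close to $Y$.

Cover $S_E$ by finitely many open balls of radius $1/s$ with centers $v_i\in S_E$, and let $(\varphi_i)$ be a continuous partition of unity subordinate to this cover. The map $H_0(v)=\sum_i\varphi_i(v)\Theta(v_i)$ is continuous, and $\|H_0(v)-\Theta(v)\|\le2L$ by \eqref{E:6.3}. Since $\Theta$ is odd, the continuous odd map $H(v)=\frac12(H_0(v)-H_0(-v))$ also satisfies
\begin{equation}\label{E:6.4}
\|H(v)-\Theta(v)\|\le2L\quad\text{for all }v\in S_E.
\end{equation}
Compose $H$ with the quotient map onto $Y^{(2k)}/Y$. By \eqref{E:2.2} this quotient has dimension $k\ord(Y)<\dim E$. By the Borsuk--Ulam theorem the composition has a zero. In other words, there is a $v\in S_E$ with $H(v)\in Y$.

For this $v$, \eqref{E:6.2} and \eqref{E:6.4} imply that
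$$\|H(v)\|=\sup_{y^*\in B_{Y^*}}\langle y^*,H(v)\rangle\le3L.$$
A second application of \eqref{E:6.4} gives $\|\Theta(v)\|\le5L$, and the claim follows from \eqref{E:6.1}.
\end{proof}

\section{Proofs of Theorems A, B and C and of the corollaries}\label{S:7}

\begin{proof}[Proof of Theorem C]
Proposition \ref{P:5.2} and the remark following it show that (a) implies (b). Conversely, assume that a quasi-reflexive space $X$ satisfies (b). Take $M$ and $s$ for $\vp=1/4$, and then $E$ and $\Phi$ with $\dim E>k\ord(X)$. By \eqref{E:4.3}, \eqref{E:1.3} and Theorem \ref{T:6.1} we obtain $2\le7/4$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $M$ and $s$ satisfying \eqref{E:5.3} for $\vp=\delta/2$, and let $k=2s(2M-1)$. Assume that $\ord(X)>k\ord(Y)$, and let $f:S_X\to Y$. We may assume that $\Omega_f(\delta)<\infty$. Let $E$ and $\Phi$ be given by Proposition \ref{P:5.2} for $d=k\ord(Y)+1$.

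The map $x\mapsto x/\|x\|$ is $2$-Lipschitz on $\{x:\|x\|\ge1\}$. By \eqref{E:5.4} the map $\Phi_0=\Phi/\|\Phi\|$ therefore sends adjacent points of $\cW$ to points of $S_X$ at distance at most $\delta$, and it is odd in $v$. So $\Psi=f\circ\Phi_0$ is $\Omega_f(\delta)$-Lipschitz with respect to $d_1$, and \eqref{E:1.2} follows from Theorem \ref{T:6.1}.

Now assume that $X$ is not quasi-reflexive and $Y$ is quasi-reflexive. Then \eqref{E:1.2} holds for all $\delta>0$. For a uniformly continuous $f:S_X\to Y$ it gives $\rho_f(2)=0$, so $f$ is not a uniform embedding. For a map $f:X\to Y$, we apply it to $x\mapsto f(x/\delta)$ and get $\rho_f(2/\delta)\le7\Omega_f(1)$ for all $\delta>0$. So $f$ is not a coarse embedding.
\end{proof}

We record the quantitative form of this argument.

\begin{cor}\label{C:7.1}
Assume that $X$ coarse Lipschitz embeds into a quasi-reflexive space $Y$ with distortion at most $D$, and that $M$ and $s$ satisfy \eqref{E:5.3} for $\vp=1/(8D)$. Then $\ord(X)\le4Ms\ord(Y)$.
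\end{cor}

\begin{proof}
Otherwise the preceding proof shows that \eqref{E:1.2} holds for $\delta=1/(4D)$. Let $f$ satisfy \eqref{E:1.1}. Applying \eqref{E:1.2} to $x\mapsto f(Rx)$ gives $2R-b\le7(R/4+b)$, which is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $D$ be a bound for the distortion. By Corollary \ref{C:3.5} (a) and \eqref{E:3.3},
$$\beta_n(X)\le4D\big(R(\eta)+1+n\eta\big)\quad\text{for all $n\in\N$ and $\eta>0$.}$$
Hence there are $M$ and $s$, depending only on $D$ and on the function $R(\cdot)$, which satisfy \eqref{E:5.3} for $\vp=1/(8D)$. Corollary \ref{C:7.1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1.2}]
Recall that $\Sz(Y)\le\omega$ implies that $Y$ has an equivalent AUS norm \cite{KOS}. Thus in (a) and (c) the space $X$ is quasi-reflexive by Theorem A.

(a) Consider the trees $\bigcup_{j\le n}\N^j$, $n\in\N$, with their graph metrics. If $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$, they embed into $X$ with uniformly bounded distortion, by \cite{BKL} (see also \cite[Theorem B]{MS}). After a dilation we can compose these embeddings with the given one, and the trees embed into $Y$ with uniformly bounded distortion. By Perreau's theorem \cite{Pe}, this is impossible in a quasi-reflexive space with $\max(\Sz(Y),\Sz(Y^*))\le\omega$.

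(b) By Corollary \ref{C:3.5} (b) the space $X$ has (UABS), so it is quasi-reflexive by Theorem B. In particular it does not contain $\ell_1$. We conclude as in \cite{BLMS}, see also \cite{Fo}. Freeman, Odell, Sar\i\ and Zheng \cite{FOSZ} proved that a separable space not containing $\ell_1$ is asymptotic-$c_0$ if all asymptotic models generated by its normalized weakly null arrays are equivalent to the unit vector basis of $c_0$. Such a model, generated by $(x^j_n)$, is a normalized basic sequence $(\tilde e_j)$ with
$$\Big\|\sum_{j=1}^kt_j\tilde e_j\Big\|=\Lim_A\|F(A)\|,\quad\text{where } F(A)=\sum_{j=1}^kt_jx^j_{a_j}.$$
Since each sequence $(x^j_n)_n$ is weakly null, $\partial^kF=0$. If all $|t_j|\le1$, Lemma \ref{L:2.2} and Corollary \ref{C:3.5} (b) show that $\|\sum_jt_j\tilde e_j\|\le K$. So $(\tilde e_j)$ is equivalent to the unit vector basis of $c_0$.

(c) Godefroy, Kalton and Lancien \cite{GKL} proved that the condition $\Sz\le\omega$ is preserved by uniform homeomorphisms of separable spaces.

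(d) By Ribe's theorem $X$ has non-trivial type. Apply Proposition \ref{P:3.2} and Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1.3}]
The shrinking basis of $J$ satisfies an upper $\ell_2$-estimate: there is a $K$ with $\|\sum_jz_j\|^2\le K^2\sum_j\|z_j\|^2$ for all finite block sequences $(z_j)$. Summing over the copies of $J$, we obtain the same estimate for finitely supported vectors of $\ell_2(J)$ whose supports are successive in each copy.

Let $Z_r\subset\ell_2(J)$ consist of the vectors whose first $r$ coordinates vanish in each of the first $r$ copies. It has finite codimension, and the finitely supported vectors are dense in $B_{Z_r}$. Using at each step of the definition of $\lambda_n$ a space $Z_r$ with $r$ beyond the supports of the earlier vectors, we get $\lambda_n(\ell_2(J))\le K\sqrt n$. By \eqref{E:3.4}, every subspace $X$ of $\ell_2(J)$ satisfies $\beta_n(X)\le2K\sqrt n$.

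Since $\ord(\ell_2^n(J))=n$, the space $\ell_2(J)$ is not quasi-reflexive, and the first claim follows from Theorem B. For $0<\vp\le1$ the bound on $\beta_n$ allows us to satisfy \eqref{E:5.3} with $M\le K'\vp^{-2}$ and $s\le K'M\vp^{-2}$, where $K'$ is an absolute constant. Corollary \ref{C:7.1} then gives $n\le K''D^6m$, with an absolute constant $K''$.
\end{proof}

\section{Comments and open questions}\label{S:8}

The asymptotic hypotheses in Theorems A and B cannot be omitted.

\begin{ex}
By \cite{Ri2}, $\ell_1$ coarse Lipschitz embeds into a separable reflexive space. Thus Theorem A fails without the smoothness of $Y$, and Theorem B fails without (UABS). Moreover, $\ell_1$ embeds coarsely into $\ell_2$. So in Theorem A the coarse Lipschitz embedding cannot be replaced by a coarse embedding, unless more is assumed about $Y$, as in Corollary \ref{C:1.2} (b).
\end{ex}

The proof of Theorem \ref{T:6.1} requires that the length $k$ be chosen before the dimension of $E$. This is the reason for the factor $k$ in Theorem A. It is also the reason why we assume the alternating Banach--Saks property in a uniform form, whereas Kalton's theorem for reflexive targets does not. We do not know whether these restrictions are necessary.

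\begin{probs}
\begin{enumerate}
\item[a)] Can one take $k=1$ in Theorem A? In particular, does $J\oplus J$ coarse Lipschitz embed into $J$, and are the two spaces uniformly homeomorphic?
\item[b)] Assume that $X$ has the alternating Banach--Saks property, not necessarily uniformly, and embeds coarsely into a quasi-reflexive space. Is $X$ quasi-reflexive?
\item[c)] Is there a version of Theorem C for all separable Banach spaces, in which the families $[\N]^k$ are replaced by the Schreier families $\cS_\alpha$, $\alpha<\omega_1$, weighted by repeated averages as in \cite{MS}?
\end{enumerate}
\end{probs}

\end{document}
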